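\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}

\title{Isomorphism Superrigidity of Stable and Infinitely Divisible Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stationary infinitely divisible processes without Gaussian part, over an arbitrary countable group, whose mean square correlations decay faster than their entropy grows. We show that every measure-theoretic isomorphism between such a process and any other stationary infinitely divisible process comes from an isomorphism of the Lévy measures. As a result, the symmetric $\alpha$-stable processes in this class are classified by the signed Maharam extension of their Rosiński minimal spectral representation. Under a stronger rate, all pairwise independent self-joinings are independent. Some rate is needed: we construct a mixing Poisson suspension of zero entropy with an automorphism that does not come from its base.
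\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G$ be a countable group acting on a countable set $I$, the main case being $I=G$. A real-valued process $\X=(X_i)_{i\in I}$ is {\it stationary} if its distribution is invariant under the shifts $(gx)_i=x_{g^{-1}i}$, and it is {\it infinitely divisible} (henceforth, ID) if its finite-dimensional distributions are. By Maruyama's theorem \cite{maruyama} (see also \cite{rosinski2018,roy2007}), a stationary ID process can be realized as
\begin{equation}\label{eq:maruyama}
X_i=b_i+\Gamma_i+\int x_i\left(N(dx)-1_{\{|x_i|\leq1\}}\,\mu(dx)\right),\quad i\in I.
\end{equation}
Here $b$ is deterministic and invariant, $\Gamma$ is a centered stationary Gaussian process, and $N$ is an independent Poisson process whose intensity $\mu$, the {\it Lévy measure}, is a shift-invariant $\sigma$-finite measure on $\R^I\setminus\{0\}$. We call $G\curvearrowright(\R^I\setminus\{0\},\mu)$ the {\it Lévy system} of $\X$, and we call $\X$ {\it Poissonian} if $\Gamma=0$. Symmetric $\alpha$-stable ($S\alpha S$) processes with $\alpha<2$ are Poissonian, and so are Poisson suspensions.

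A long line of works shows that particular dynamical properties of $\X$ can be read from the system underlying its representation. For $S\alpha S$ processes this system is the non-singular action of Rosiński \cite{rosinski1995}, and ergodicity corresponds to the action being null. This is due to Samorodnitsky for $\Z$ \cite{samorodnitsky}, to Wang, P.~Roy \& Stoev for $\Z^d$ \cite{wrs}, and to Avraham-Re'em \cite{avraham} and Mj, P.~Roy \& Sarkar \cite{mj} for amenable groups. ID processes over arbitrary groups were treated by Avraham-Re'em \& E.~Roy \cite{avrahamroy}.

Here we ask whether the dynamics of $\X$ remembers the whole underlying system. Two stationary processes are {\it isomorphic} if their probability preserving shift actions are isomorphic. In general nothing is remembered: over an infinite amenable group, all i.i.d.\ processes with continuous marginals, Gaussian or stable, are isomorphic \cite{ow}. We will see that the opposite happens once the correlations decay faster than the entropy grows.

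Let $G\curvearrowright(\Omega,\mu)$ be a $\sigma$-finite measure preserving system. For a finite set $F\subset G$ and a set $B$ of finite measure put
$$\sigma_F(B)=\frac1{|F|^2}\sum_{g,h\in F}\mu(g^{-1}B\cap h^{-1}B),\qquad
\rho_F(B)=\frac1{|F|^2}\sum_{g,h\in F}\mu(g^{-1}B\cap h^{-1}B)^2.$$
When $G$ is amenable, a Poissonian process is ergodic exactly when these quantities, computed in its Lévy system, vanish along Følner sequences. So they measure the rate of weak-mixing.

By a {\it grid} we mean a finite collection $\cP$ of disjoint sets $P$ with $0<\mu(P)\leq1$. Let $\Pi_\cP$ be the orthogonal projection of $L^2(\mu)$ onto the span of their indicators, and put
$$H(\cP)=\sum_{P\in\cP}\mu(P)\log\left(1+1/\mu(P)\right).$$
Up to a universal factor this is the entropy of the Poisson counts $(N(P))_{P\in\cP}$. In the spirit of slow entropy \cite{kt}, define
\begin{equation}\label{eq:H}
H_F(A,\epsilon)=\inf\Big\{H(\cP):\frac1{|F|}\sum_{g\in F}\left\|1_{g^{-1}A}-\Pi_\cP1_{g^{-1}A}\right\|_2^2\leq\epsilon\Big\}.
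\end{equation}
Call a collection $\cA$ of sets of finite measure {\it sufficient} if every set of finite measure can be approximated in measure by finite disjoint unions of members of $\cA$.

\begin{definition}\label{def:slow}
The system $G\curvearrowright(\Omega,\mu)$ is {\it slow} if it has a sufficient collection $\cA$ such that, for every $A\in\cA$, every finite union $B$ of members of $\cA$ and every $\epsilon>0$,
$$\inf_F\,H_F(A,\epsilon)\,\rho_F(B)=0.$$
It is {\it very slow} if there is moreover one sequence $(F_n)$ of finite sets such that, for all such $A,B,\epsilon$ and all $m\geq1$,
$$H_{F_n}(A,\epsilon)\,\rho_{F_n}(B)\,\big(1+H_{F_n}(A,\epsilon)\,\sigma_{F_n}(B)\big)^m\xrightarrow[n\to\infty]{}0.$$
\end{definition}

As a guide, suppose that about $w$ particles are visible in the window $F$, that they are evenly spread, and that each carries entropy $\iota$. Then $H\approx w\iota$, $\sigma\approx w^{-1}$ and $\rho\approx w^{-2}$, and slowness says that the entropy of one particle is negligible compared with the number of particles. Our main result is the following.

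\begin{theorem}\label{thm:main}
Let $G$ be a countable group and $\X$ a stationary Poissonian process whose Lévy system is slow.
\begin{enumerate}
\item The Poisson process $N$ in \eqref{eq:maruyama} is a measurable function of $\X$.
\item Let $\Y$ be an arbitrary stationary ID process. Then $\Y$ is isomorphic to $\X$ if and only if $\Y$ is Poissonian and the two Lévy systems are isomorphic. Moreover, every isomorphism between $\X$ and $\Y$ is obtained by applying an isomorphism of the Lévy systems to each of the Poisson points.
\end{enumerate}
\end{theorem}

We speak of superrigidity because no slowness, mixing or moment condition is imposed on $\Y$.

Let us specialize to stable processes. By \cite{rosinski1995} (see \cite[\S3]{avraham} for countable groups), a stationary $S\alpha S$ process indexed by $G$, with $\alpha<2$, has a minimal spectral representation
$$X_g=\int_Sf_g\,dM_\alpha,\qquad f_g=c_g\,w_g^{1/\alpha}\,f_0\circ\mathfrak a_g,\qquad w_g=\frac{d\lambda\circ\mathfrak a_g}{d\lambda}.$$
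Here $\mathfrak a$ is a non-singular action on $(S,\lambda)$, $c$ is a $\{\pm1\}$-valued cocycle and $M_\alpha$ is an $S\alpha S$ random measure controlled by $\lambda$. The {\it signed Maharam extension} is the action
$$g(\omega,s)=\left(\mathfrak a_g\omega,\ c_g(\omega)\,s/w_g(\omega)\right)$$
on $S\times\R$. It preserves $\lambda\otimes\mathrm{Leb}$ and involves neither $\alpha$ nor $f_0$.

\begin{corollary}\label{cor:stable}
Let $\X$ be a non-zero stationary $S\alpha S$ process, $\alpha<2$, whose signed Maharam extension is slow. A stationary $S\beta S$ process is isomorphic to $\X$ if and only if $\beta<2$ and the two signed Maharam extensions are isomorphic as measure preserving $G$-systems.
\end{corollary}

Rigidity of this kind has been obtained for Poisson suspensions by two methods. E.~Roy \cite{roy2009} and Parreau \& E.~Roy \cite{pr} use singularity assumptions on the convolution powers of the spectral type of the base, which make the first chaos a spectral subspace. Janvresse, E.~Roy \& de la Rue \cite{sushis,splittings} describe all self-joinings when the Cartesian powers of the base are ergodic and carry essentially only the obvious invariant measures. Both methods parallel the Gaussian theory of Lemańczyk, Parreau \& Thouvenot \cite{lpt}. The first excludes Lebesgue spectrum, and the second excludes Maharam extensions, which commute with all the dilations of $\R$. Slowness is compatible with both; see Section \ref{sec:examples}.

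Theorem \ref{thm:main} rests on a statement about joinings. Write $\wt N(f)$ for the compensated integral of $f\in L^2(\mu)$. These variables form the {\it first chaos} of $N$.

\begin{theorem}\label{thm:joinings}
Let $G\curvearrowright(\Omega,\mu)$ be slow, let $r\geq1$, and let $(N,N')$ be any joining of the Poisson suspensions over $\Omega$ and over $\Omega\times\{1,\dots,r\}$.
\begin{enumerate}
\item For every $f\in L^2(\mu)$, the variable $\E(\wt N(f)\mid N')$ lies in the first chaos of $N'$.
\item If the system is very slow and the first chaoses of $N$ and $N'$ are orthogonal, then $N$ and $N'$ are independent. Consequently, every pairwise independent self-joining of a Poissonian process with a very slow Lévy system is independent.
\end{enumerate}
\end{theorem}

The last property is known as PID. Del Junco \& Rudolph \cite{djr} asked whether it holds for all weakly-mixing transformations of zero entropy, and Ryzhikov \cite[\S8]{ryzhikov} asked this for Poisson suspensions of zero entropy with a Lebesgue spectral component. Part (2) gives a positive answer over very slow bases.

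For the translation action of $G$ on itself and $A=B=\{e\}$ we have $H_F\rho_F\leq\log2$. So in Definition \ref{def:slow}, vanishing cannot be replaced by boundedness. One might still expect zero entropy and mixing to be enough. This brings us to the last result.

\begin{theorem}\label{thm:counter}
There is a mixing Poisson suspension of zero entropy, for $G=\Z$, that commutes with a measure preserving involution which is not induced by any automorphism of its base.
\end{theorem}

\begin{remark}
Theorem \ref{thm:counter} shows that the last assertion of Theorem \ref{thm:main} fails among mixing processes of zero entropy. It does not decide whether two isomorphic processes of this kind always have isomorphic Lévy systems, and we leave this question open.
\end{remark}

\subsection*{About the proofs}

Consider a particle $x$ of $N$ and average a local function of $N'$ over the times at which $x$ is visible. If $x$ were independent of $N'$, this average would be exponentially concentrated. Slowness says that $x$ carries too little information to overcome the concentration, except through those particles of $N'$ that are visible together with $x$ exceptionally often. We say that such particles {\it follow} $x$.

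Lower tails of increasing Poisson functionals are always sub-Gaussian, and we deduce first that every joining is positively correlated. Positivity forces a follower of $x$ to share a definite fraction of the visits of $x$. Two distinct particles of $N'$ are rarely visible together, so $x$ has essentially one follower at a time. This is why the regression of $N$ on $N'$ is linear. Neither harmonic analysis nor amenability is used.

To reach an arbitrary $\Y$, we split it into two independent halves and complete each half to a fresh copy of $\Y$. The isomorphism turns these into a self-joining of $N$ of order three. Testing a system against the independent pieces of an ID system is an idea that appears in Lemańczyk, Parreau \& E.~Roy \cite{lpr}. The last step, from the first chaos to the base, is in the manner of E.~Roy \cite{roy2009}.

For Theorem \ref{thm:counter} we let every particle carry a uniformly random word from a linear code of rate zero, which is large enough to contain the record of its meetings with any other particle. Adding these records to the word does not change its distribution.

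\subsection*{Notations and general settings}

Measure spaces are standard and $\sigma$-finite, and identities hold modulo null sets. Isomorphisms of systems are equivariant and measure preserving. The {\it Poisson suspension} over $G\curvearrowright(\Omega,\mu)$ is the Poisson process $N$ of intensity $\mu$ with the action $(gN)(A)=N(g^{-1}A)$. It is a Poissonian process with Lévy system $(\Omega,\mu)$, if we take for $I$ a countable invariant generating ring of sets of finite measure. Points are counted with multiplicity. A {\it joining} is a coupling that is invariant under the diagonal action.

We write $\avg_g$ for $\frac1{|F|}\sum_{g\in F}$ and $\eta(t)=t\log(1+1/t)$. The function $\eta$ is increasing and concave. By comparison with the geometric distribution, a Poisson variable of mean $t$ has entropy at most $\eta(t)+t$.

\section{Poisson functionals}

\subsection{The first chaos}

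We refer to \cite[Ch.~4, 18, 20]{lp} for the Mecke formula, the chaos expansion and Mehler's formula. Let $W=(\Gamma,N)$ be as in \eqref{eq:maruyama}, where $\Gamma$ may vanish. Every $U\in L^2(W)$ has an orthogonal Wiener--Itô expansion $U=\sum_{k\geq0}U^{(k)}$. The first chaos of $W$ consists of the sums $\gamma+\wt N(f)$, with $\gamma$ in the closed linear span of $\Gamma$.

A {\it half} of $W$ is a pair consisting of a copy of $\Gamma/\sqrt2$ and an independent Poisson process of intensity $\mu/2$. The sum of two independent halves is distributed as $W$.

\begin{lemma}\label{lem:additive}
Let $W=W_1+W_2$ be a sum of independent halves. If $U\in L^2(W)$ has the form $U_1+U_2$ with centered $U_j\in L^2(W_j)$, then $U$ lies in the first chaos of $W$.
\end{lemma}

\begin{proof}
We have $U_j=\E(U\mid W_j)$, so Mehler's formula gives $\|U_j\|^2=\sum_{k\geq1}2^{-k}\|U^{(k)}\|^2$. Since $\|U\|^2=\|U_1\|^2+\|U_2\|^2$, we get $\sum_{k\geq1}(1-2^{1-k})\|U^{(k)}\|^2=0$.
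\end{proof}

\begin{lemma}\label{lem:total}
Let $\X$ be given by \eqref{eq:maruyama} and let $f\in L^2(\mu)$. If $\wt N(f)$ is orthogonal to $L^2(\X)$, then $f=0$.
\end{lemma}

\begin{proof}
For finitely supported $\theta\in\R^I$, the function $\varphi_\theta(x)=e^{i\langle\theta,x\rangle}-1$ belongs to $L^2(\mu)$. Adding a point $x$ to $N$ adds $x$ to $\X$, so the Mecke formula gives
$$0=\E\big(\wt N(f)e^{i\langle\theta,\X\rangle}\big)=\E\big(e^{i\langle\theta,\X\rangle}\big)\int f\varphi_\theta\,d\mu.$$
An ID characteristic function has no zeros, hence $\int f\varphi_\theta\,d\mu=0$ for all $\theta$. Since $e^{i\langle\theta,\cdot\rangle}\varphi_\tau=\varphi_{\theta+\tau}-\varphi_\theta$, the finite measure $f\varphi_\tau\,d\mu$ has zero Fourier transform. Thus $f\varphi_\tau=0$ for all rational $\tau$, and these $\varphi_\tau$ have no common zero other than $x=0$.
\end{proof}

\subsection{Entropy and concentration}

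We use the Donsker--Varadhan inequality: if $D\geq0$ and $\E D=1$, then $\E(DZ)\leq\E(D\log D)+\log\E e^Z$.

\begin{lemma}\label{lem:entropy}
Let $N$ be a Poisson process of intensity $\mu$ and $\cP$ a grid. Let $Z(x)$, $x\in\Omega$, be square-integrable random variables, coupled with $N$ in any way, such that $x\mapsto Z(x)$ is constant on each member of $\cP$ and vanishes outside their union. Then for every $\lambda>0$,
$$\E\int Z(x)\,N(dx)\leq\frac1\lambda\left(H(\cP)+\int\log\E e^{\lambda Z(x)}\,\mu(dx)\right).$$
\end{lemma}

\begin{proof}
For $P\in\cP$ let $t=\mu(P)$ and $D=N(P)/t$. By size-biasing and Jensen's inequality,
$$\E(D\log D)=\E\log\frac{N(P)+1}{t}\leq\log(1+1/t).$$
Apply the Donsker--Varadhan inequality to $D$ and to the value of $\lambda Z$ on $P$. Then multiply by $t/\lambda$ and sum over $P$.
\end{proof}

The following bounds are standard (cf.\ Wu \cite{wu}). A short proof is given in the appendix.

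\begin{lemma}\label{lem:concentration}
Let $\zeta$ be a Poisson process of finite intensity $\nu$, let $d\geq0$ be a bounded function and let $\lambda>0$. For a functional $Z=Z(\zeta)$ write $D_yZ=Z(\zeta+\delta_y)-Z(\zeta)$.
\begin{enumerate}
\item If always $0\leq D_yZ\leq d(y)$, then $\log\E e^{-\lambda(Z-\E Z)}\leq\frac12\lambda^2\int d^2\,d\nu$.
\item If always $|D_yZ|\leq d(y)\leq1/\lambda$, then $\log\E e^{\lambda(Z-\E Z)}\leq\lambda^2\int d^2\,d\nu$.
\end{enumerate}
\end{lemma}

\section{Joinings of suspensions over slow systems}\label{sec:joinings}

Here we prove Theorem \ref{thm:joinings}(1). Let $(\Sigma,\nu)$ be $\Omega\times\{1,\dots,r\}$ with a copy of $\mu$ on each piece, and let $(N,N')$ be the given joining.

\subsection{Overlaps}

Fix $A\in\cA$ of positive measure and a finite union $B_0\supset A$ of members of $\cA$, and put $B=B_0\times\{1,\dots,r\}$. Sets of this form exhaust $\Sigma$. In this section, $C$ denotes constants depending only on $\mu(A)$ and $\nu(B)$.

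Given $\epsilon>0$, take a finite set $F\subset G$ and a grid $\cP$ satisfying the constraint in \eqref{eq:H}, and put
$$H=H(\cP),\qquad\rho=r^2\rho_F(B_0)>0.$$
By slowness, for every $\epsilon$ we can make $H\rho$ as small as we wish. For $g\in F$ let
$$a_g=\Pi_\cP1_{g^{-1}A},\qquad b_g=1_{g^{-1}B}.$$
Then $0\leq a_g\leq1$ and $\int a_g\,d\mu\leq\mu(A)$. For $x\in\Omega$ and $y,y'\in\Sigma$ define the sizes and the overlaps
\begin{align*}
k(x)&=\avg_ga_g(x),&o(x,y)&=\avg_ga_g(x)b_g(y),\\
l(y)&=\avg_gb_g(y),&o'(y,y')&=\avg_gb_g(y)b_g(y').
\end{align*}
The function $o$ is the image of $\avg_g1_{g^{-1}A}\otimes b_g$ under the contraction $\Pi_\cP\otimes\mathrm{Id}$. Therefore
\begin{equation}\label{eq:overlap}
\iint o^2\,d\mu\,d\nu\leq\rho,\qquad\iint o'^2\,d\nu\,d\nu=\rho.
\end{equation}

Suppose that $U$ is a centered square-integrable variable on the joining, or on an extension of it, and write $U_g=U\circ g$. By stationarity $\E(N(A)U)=\E(\wt N(1_{g^{-1}A})U_g)$ for all $g$. Hence, by the Cauchy--Schwarz inequality,
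\begin{equation}\label{eq:replace}
\left|\E(N(A)U)-\avg_g\E(N(a_g)U_g)\right|\leq\sqrt\epsilon\,\|U\|_2.
\end{equation}

\subsection{Positive correlations}

Let $M$ be the intensity measure of $N\otimes N'$ on $\Omega\times\Sigma$.

\begin{proposition}\label{prop:positive}
We have $M=\mu\otimes\nu+J$ for a non-negative measure $J$, and
\begin{equation}\label{eq:J}
\int f(x)f'(y)\,J(dx,dy)\leq\|f\|_2\|f'\|_2\quad\text{for all }f,f'\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $E\subset B$, let $U=\nu(E)-N'(E)$ and put $Z(x)=\avg_ga_g(x)U_g$. Adding a point $y$ to $N'$ increases $-Z(x)$ by an amount between $0$ and $o(x,y)$. By Lemmas \ref{lem:entropy} and \ref{lem:concentration}(1), together with \eqref{eq:overlap} and \eqref{eq:replace},
$$-\Cov(N(A),N'(E))\leq\sqrt\epsilon+\inf_{\lambda>0}\left(\frac H\lambda+\frac{\lambda\rho}2\right)=\sqrt\epsilon+\sqrt{2H\rho}.$$
The right-hand side can be made arbitrarily small, so the covariance is non-negative. Since $\cA$ is sufficient and $B$ is arbitrarily large, this extends to all sets $A$ and $E$ of finite measure.

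Thus $M\geq\mu\otimes\nu$ on rectangles with sides of finite measure, and hence on all measurable sets. For simple integrable $f,f'$, the left-hand side of \eqref{eq:J} is $\E(\wt N(f)\wt N'(f'))\leq\|f\|_2\|f'\|_2$. The general case follows by monotone convergence.
\end{proof}

\subsection{One follower at a time}

Fix $\delta\in(0,1)$ and two thresholds
$$L=\rho\,\delta^{-8},\qquad L'=\rho\,\delta^{-2}.$$
Let $R(x)=\{y:o(x,y)>L\}$ be the set of followers of $x$, and let
$$n_g(x)=N'\left(R(x)\cap g^{-1}B\right)$$
be the number of followers that are visible at $g$.

\begin{proposition}\label{prop:followers}
$\displaystyle\E\int\avg_ga_g(x)1_{\{n_g(x)\geq2\}}\,N(dx)\leq C\delta$.
\end{proposition}

\begin{proof}
Call a follower $y$ of $x$ {\it strong} if $o(x,y)>\delta^2k(x)$. When $n_g(x)\geq2$, at least one of the following occurs among the points of $N'$ in $g^{-1}B$:
\begin{enumerate}
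\item[(i)] there is a follower of $x$ that is not strong;
\item[(ii)] there are two points $y,y'$ with $o'(y,y')>L'$;
\item[(iii)] there are two strong followers $y,y'$ of $x$ with $o'(y,y')\leq L'$.
\end{enumerate}
We bound the three contributions in turn.

The contribution of (i) is at most $\int o\,1_{\{L<o\leq\delta^2k\}}\,dM$. Since always $o(x,y)\leq l(y)$, on the domain of integration we have both $o\leq o^2/L$ and $o\leq\delta\sqrt{k(x)l(y)}$. We use the first bound against $\mu\otimes\nu$ and the second against $J$. By \eqref{eq:overlap} and \eqref{eq:J}, the contribution is at most
$$\rho/L+\delta\,\|\sqrt k\|_2\|\sqrt l\|_2\leq\delta^8+\delta\sqrt{\mu(A)\nu(B)}.$$

The event $E_g$ in (ii) does not depend on $x$. By the Mecke formula and \eqref{eq:overlap},
$$\avg_g\mathbb P(E_g)\leq\iint o'\,1_{\{o'>L'\}}\,d\nu\,d\nu\leq\rho/L'=\delta^2.$$
Since $\|N(a_g)\|_2\leq C$, the contribution of (ii) is $\avg_g\E(N(a_g)1_{E_g})\leq C\delta$.

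For (iii), fix $x$ and let $m$ be the number of its strong followers in $N'$. The proportion of $g\in F$ at which (iii) occurs is at most $m^2L'$. If $m\geq1$ then $k(x)>L$, because $o(x,y)\leq k(x)$. Therefore
\begin{align*}
\avg_ga_g(x)1_{\mathrm{(iii)}}&\leq\min\{k(x),m^2L'\}\leq m\sqrt{k(x)L'}\\
&\leq\delta^3\,m\,k(x)\leq\delta\int o(x,y)\,N'(dy).
\end{align*}
So the contribution of (iii) is at most $\delta\avg_g\E(N(a_g)N'(b_g))\leq C\delta$.
\end{proof}

\subsection{Linearity of the regression}

\begin{proof}[Proof of Theorem \ref{thm:joinings}(1)]
Color the points of $N'$ by independent fair coins. This writes $N'=N'_1+N'_2$ as a sum of independent halves, and $(N,N'_1,N'_2)$ is jointly stationary. For $j=1,2$ let $\Psi_j$ be a centered function of $N'_j|_B$ with $|\Psi_j|\leq1$, and put $U=\Psi_1\Psi_2$. We claim that
\begin{equation}\label{eq:mixed}
\E(N(A)U)=0.
\end{equation}
Define
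$$Z(x)=\avg_ga_g(x)\,U_g\,1_{\{n_g(x)\leq1\}}.$$
By \eqref{eq:replace} and Proposition \ref{prop:followers},
\begin{equation}\label{eq:toZ}
\E(N(A)U)\leq\sqrt\epsilon+C\delta+\E\int Z(x)\,N(dx).
\end{equation}

Fix $x$, and write $R=R(x)$ and $v(x)=\int o(x,y)^2\,\nu(dy)$. Let $\mathcal G$ be the $\sigma$-algebra generated by $N'_1|_R$ and $N'_2|_R$. The variables $n_g(x)$ are $\mathcal G$-measurable, and
$$\E(U_g\mid\mathcal G)=\E(\Psi_1\circ g\mid\mathcal G)\,\E(\Psi_2\circ g\mid\mathcal G).$$
If $n_g(x)\leq1$, then for some $j$ the process $N'_j$ has no point in $R\cap g^{-1}B$. The $j$-th factor is then the expectation of $\Psi_j\circ g$ evaluated at $N'_j|_{\Sigma\setminus R}$. This differs from $\E\Psi_j=0$ by at most $2\,\mathbb P(N'_j(R\cap g^{-1}B)>0)\leq\nu(R\cap g^{-1}B)$. Hence
$$|\E(Z(x)\mid\mathcal G)|\leq\avg_ga_g(x)\,\nu(R\cap g^{-1}B)=\int_Ro(x,y)\,\nu(dy)\leq v(x)/L.$$

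Given $\mathcal G$, the variable $Z(x)$ is a function of the colored Poisson points in $\bigcup_{g\in F}g^{-1}B\setminus R$. Adding such a point $y$ changes none of the $n_g(x)$, so it changes $Z(x)$ by at most $2o(x,y)\leq2L$. Lemma \ref{lem:concentration}(2), applied conditionally with $\lambda=1/(2L)$, gives
$$\log\E e^{\lambda Z(x)}\leq\lambda v(x)/L+4\lambda^2v(x)=3\lambda v(x)/L.$$
By Lemma \ref{lem:entropy} and \eqref{eq:overlap},
$$\E\int Z(x)\,N(dx)\leq2LH+3\rho/L=2\delta^{-8}H\rho+3\delta^8.$$
Choose $F$ and $\cP$ with $H\rho\leq\delta^9$. Then \eqref{eq:toZ} gives $\E(N(A)U)\leq\sqrt\epsilon+C\delta$. Letting $\epsilon,\delta\to0$, and then replacing $\Psi_1$ by $-\Psi_1$, we obtain \eqref{eq:mixed}.

Put $V=\E(\wt N(1_A)\mid N')$. The colors are independent of $N$ given $N'$, so \eqref{eq:mixed} says that $V$ is orthogonal to $\Psi_1\Psi_2$. As $B$ is arbitrarily large, $V$ is orthogonal to every product of a centered element of $L^2(N'_1)$ and a centered element of $L^2(N'_2)$. By independence, $V$ is the sum of a centered function of $N'_1$ and a centered function of $N'_2$. Lemma \ref{lem:additive} puts $V$ in the first chaos of $N'$. Finally, the indicators of the members of $\cA$ span a dense subspace of $L^2(\mu)$.
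\end{proof}

\section{Superrigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $Q$ be the conditional expectation on $\X$, as an operator on $L^2(N)$. Let $(N,N')$ be the relatively independent self-joining over $\X$. Then $\E(\wt N(f)\mid N')$ is the function $Q\wt N(f)$ evaluated at $N'$. By Theorem \ref{thm:joinings}(1), $Q$ preserves the first chaos. Its restriction to the first chaos is a projection, which is injective by Lemma \ref{lem:total}, so it is the identity. Thus every $\wt N(f)$ is a function of $\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $\Y$ is Poissonian and the Lévy systems are isomorphic, then both are slow. By part (1), both processes are then isomorphic to the same Poisson suspension.

Conversely, suppose that an isomorphism is given. Realize $\Y$ as in \eqref{eq:maruyama} from a pair $W=(\Gamma,K)$, where $K$ is a Poisson process over the Lévy system $(\Sigma,\nu)$ of $\Y$. By part (1), we may view the isomorphism as an invertible equivariant map $\Theta$ such that $N=\Theta(\Y)$ is the Poisson suspension over the Lévy system $(\Omega,\mu)$ of $\X$.

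We first show that $\wt N(f)$ lies in the first chaos of $W$. Let $W_1,\dots,W_4$ be independent halves with $W=W_1+W_2$. Let $\Y_j$ be the process built from $W_j$ by \eqref{eq:maruyama}, with half the drift and half the Lévy measure. These processes are independent and stationary, $\Y=\Y_1+\Y_2$, and the sum of any two of them is distributed as $\Y$. The pair
$$N'=\big(\Theta(\Y_1+\Y_3),\ \Theta(\Y_2+\Y_4)\big)$$
has independent components. So it is a Poisson suspension over $\Omega\times\{1,2\}$, and $(N,N')$ is a joining.

By Theorem \ref{thm:joinings}(1), $\E(\wt N(f)\mid N')$ is a sum of functions of the two separate components. Since $\Theta$ is invertible, $\wt N(f)$ is therefore orthogonal to every product of a centered function of $\Y_1+\Y_3$ and a centered function of $\Y_2+\Y_4$. Let $\chi$ be the characteristic function of $\Y_1$, which has no zeros. We have
$$\E\left(e^{i\langle\theta,\Y_1+\Y_3\rangle}-\chi(\theta)^2\ \middle|\ \Y_1\right)=\chi(\theta)\left(e^{i\langle\theta,\Y_1\rangle}-\chi(\theta)\right),$$
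and similarly for $\Y_2+\Y_4$. Integrating out $\Y_3$ and $\Y_4$, we see that $\wt N(f)$ is orthogonal to all the products
$$\left(e^{i\langle\theta,\Y_1\rangle}-\chi(\theta)\right)\left(e^{i\langle\tau,\Y_2\rangle}-\chi(\tau)\right).$$
The factors span dense subspaces of the centered functions of $\Y_1$ and of $\Y_2$. Since $\wt N(f)$ is a centered function of $(\Y_1,\Y_2)$, it is the sum of a centered function of $\Y_1$ and a centered function of $\Y_2$. By Lemma \ref{lem:additive}, it lies in the first chaos of $W$.

Thus for a set $A$ of finite measure, $N(A)-\mu(A)=\gamma+\wt K(f')$, where $\gamma$ is Gaussian and independent of $K$. The left-hand side has no Gaussian part and has Lévy measure $\mu(A)\delta_1$. By uniqueness in the Lévy--Khintchine formula, $\gamma=0$ and $f'$ is the indicator of a set of measure $\mu(A)$. We obtain an equivariant linear isometry
$$V:L^2(\mu)\to L^2(\nu),\qquad\wt N(f)=\wt K(Vf),$$
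that maps indicators to indicators. As it preserves orthogonality, it maps disjoint sets to disjoint sets.

We claim that $V$ is onto. Let $f'$ be orthogonal to its range. For a real simple integrable function $f$ we have $N(f)=K(Vf)$ and $e^{iVf}-1=V(e^{if}-1)$. So the Mecke formula gives
$$\E\big(\wt K(f')e^{iN(f)}\big)=\E\big(e^{iN(f)}\big)\int f'\,V(e^{if}-1)\,d\nu=0.$$
Hence $\wt K(f')$ is orthogonal to $L^2(N)=L^2(\Y)$, and $f'=0$ by Lemma \ref{lem:total}.

It follows that $V$ is an equivariant isomorphism of the measure rings. Since the spaces are standard, $Vf=f\circ\varphi$ for an isomorphism of systems $\varphi:\Sigma\to\Omega$, and $N=\varphi_*K$. In particular, $K$, $N$ and $\Y$ generate the same $\sigma$-algebra. By \eqref{eq:maruyama}, $\Gamma$ is a function of $(\Y,K)$, hence of $K$. It is also independent of $K$, so $\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
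By Theorem \ref{thm:main}, it suffices to identify the Lévy system of a non-Gaussian $S\alpha S$ process with its signed Maharam extension. This link is due to E.~Roy \cite{roy2012}, and we recall the argument. We use the shifts $(hx)_g=x_{gh}$; the other convention differs by inverting the index.

The Lévy measure is the image of a constant multiple of $\lambda\otimes|t|^{-1-\alpha}dt$ under the map $(\omega,t)\mapsto(tf_g(\omega))_{g\in G}$. Minimality says that the supports of the $f_g$ cover $S$ and that their ratios generate its $\sigma$-algebra. So the image determines $\omega$, and then $t$. The map intertwines the shift with the action $(\omega,t)\mapsto(\mathfrak a_h\omega,\,c_h(\omega)w_h(\omega)^{1/\alpha}t)$. Taking for $s$ a suitable multiple of $\mathrm{sign}(t)|t|^{-\alpha}$ turns this action into the signed Maharam extension.
\end{proof}

\section{Pairwise independent joinings}

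We now extend Proposition \ref{prop:positive} to polynomials in $N$. The whole of $N$ carries too much entropy for this, so we pass to a sparse random sample of its points.

\begin{proof}[Proof of Theorem \ref{thm:joinings}(2)]
Fix $A_1,\dots,A_k\in\cA$, and let $B=B_0\times\{1,\dots,r\}$ be as in Section \ref{sec:joinings}, with all $A_j\subset B_0$. Let $Q=N^{(k)}(A_1\times\dots\times A_k)$, where $N^{(k)}$ counts the $k$-tuples of distinct points of $N$. Let $U$ be a centered function of $N'|_B$ with $0\leq D_yU\leq2$. We claim that in every joining
\begin{equation}\label{eq:association}
\E(QU)\geq0.
\end{equation}
Here constants $C$ depend only on $k$ and $\nu(B)$. Note that $\|U\|_2\leq C$.

Fix $\epsilon>0$ and let $F=F_n$. Choose grids $\cP_j$ satisfying the constraint in \eqref{eq:H} for $A_j$. Put $H=\max_jH(\cP_j)$, $\rho=\rho_F(B_0)$ and $\sigma=\sigma_F(B_0)$. If the grids are close enough to optimal, then $H\rho(1+H\sigma)^m\to0$ as $n\to\infty$, for every $m$.

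Let $a^j_g=\Pi_{\cP_j}1_{g^{-1}A_j}$ and $e^j_g=|a^j_g-1_{g^{-1}A_j}|\leq1$. A computation on each member of the grid gives $\|e^j_g\|_1\leq2\|e^j_g\|_2^2$, and so $\E N(e^j_g)^4\leq C\|e^j_g\|_2^2$. Replacing one factor at a time and using Hölder's inequality, we get
\begin{equation}\label{eq:replace2}
\left|\E(QU)-\avg_g\E\big(N^{(k)}(a^1_g\otimes\dots\otimes a^k_g)\,U_g\big)\right|\leq C\epsilon^{1/4}.
\end{equation}

Let $0<p\leq1/k$. Independently for each point of $N$, give it the color $j\in\{1,\dots,k\}$ with probability $p$, and leave it uncolored with probability $1-kp$. The color classes $N_1,\dots,N_k$ are independent Poisson processes of intensity $p\mu$. Put
$$\pi_g=\prod_jN_j(a^j_g),\qquad Z=\avg_g\pi_gU_g.$$
The average in \eqref{eq:replace2} equals $p^{-k}\E Z$.

The weights $\pi_g\geq0$ are functions of the discrete variable $\xi=(N_j(P))_{j\leq k,\,P\in\cP_j}$. For $t\leq1$ we have $\eta(pt)+pt\leq C\sqrt p\,\eta(t)$, so the entropy of $\xi$ is at most $C\sqrt p\,H$. For each value $z$ of $\xi$, freeze the weights at $z$ and apply the Donsker--Varadhan inequality with $D=1_{\{\xi=z\}}/\mathbb P(\xi=z)$, followed by Lemma \ref{lem:concentration}(1). Averaging over $z$, we obtain for every $\lambda>0$
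$$-\E Z\leq\frac{C\sqrt p\,H}\lambda+2\lambda\avg_g\avg_h\E(\pi_g\pi_h)\,\nu(g^{-1}B\cap h^{-1}B).$$
Furthermore,
$$\E(\pi_g\pi_h)=\prod_j\left(p^2\|a^j_g\|_1\|a^j_h\|_1+p\langle a^j_g,a^j_h\rangle\right)\leq Cp^{2k}+C\sum_j\langle a^j_g,a^j_h\rangle.$$
By \eqref{eq:overlap}, the double average is thus at most $C(p^{2k}\sigma+\rho)$. Optimizing in $\lambda$ and using \eqref{eq:replace2},
$$-\E(QU)\leq C\epsilon^{1/4}+C\left(\sqrt p\,H\sigma+p^{-2k}H\rho\right)^{1/2}.$$
Take $\sqrt p=\delta/(1+H\sigma)$ with $\delta$ small. Letting $n\to\infty$ and then $\delta,\epsilon\to0$ proves \eqref{eq:association}.

Now assume that the first chaoses are orthogonal. Apply Theorem \ref{thm:joinings}(1) to the joining of each of the $r$ components of $N'$ with $N$. It shows that $\E(\wt N'(1_B)\mid N)$ lies in the first chaos of $N$, and so it vanishes. If $\Psi$ is a centered function of $N'|_B$ with $|\Psi|\leq1/2$, then \eqref{eq:association} applies to both $U=\wt N'(1_B)\pm\Psi$. Therefore $\E(Q\Psi)=0$. Together with the constants, the variables $Q$ span a dense subspace of $L^2(N)$, so $N$ and $N'$ are independent.

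Finally, let $N^1,N^2,\dots$ be a pairwise independent self-joining of the suspension. If $N^1,\dots,N^r$ are independent, then they form a Poisson suspension over $\Omega\times\{1,\dots,r\}$ whose first chaos is orthogonal to that of $N^{r+1}$. Independence follows by induction, and it passes to the process by Theorem \ref{thm:main}(1).
\end{proof}

\section{Constructions and examples}\label{sec:examples}

\subsection{Rank-one constructions}

Start from a tower of height $h_0=1$ whose only level $A_0$ has measure $1$. Tower $n$ has height $h_n$. It is obtained by cutting tower $n-1$ into $|C_n|\geq2$ equal columns, placing their bases at the heights in a set $C_n$, and filling the remaining levels with spacers. The elements of $C_n$ are at least $h_{n-1}$ apart, and we assume that
\begin{equation}\label{eq:half}
\max C_n+h_{n-1}\leq h_n/2.
\end{equation}
Moving one level up defines a conservative ergodic transformation $T$ of an infinite measure space $(\Omega,\mu)$. In tower $n$ the set $A_0$ occupies the heights $D_n=C_1+\dots+C_n$, and each level has measure $1/d_n$, where $d_n=|D_n|=|C_1|\cdots|C_n|$. With $D_0=\{0\}$, put
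$$\kappa_n=|C_n|^{-3}\,\#\left\{(c_1,\dots,c_4)\in C_n^4:|c_1+c_2-c_3-c_4|\leq2\max D_{n-1}\right\}.$$

\begin{proposition}\label{prop:rankone}
If $\liminf_n\kappa_1\cdots\kappa_n\log d_n=0$, then $T$ is slow. If $\kappa_1\cdots\kappa_n(\log d_n)^m\to0$ for all $m$, then $T$ is very slow.
\end{proposition}

\begin{proof}
Let $\cA$ consist of the levels of all towers and let $F_n=[0,h_n/4)\cap\Z$. Fix $A$ and $B$ as in Definition \ref{def:slow}, and let $n$ be large. The images of the base of tower $n$ under $T^s$, for $-h_n/4<s<h_n/2$, form a grid. By \eqref{eq:half}, each $T^{-g}A$ with $g\in F_n$ is a union of its members. Hence
$$H_{F_n}(A,\epsilon)\leq(h_n/d_n)\log(1+d_n).$$

Let $\mathcal E_n$ be the number of solutions of $t_1+t_2-t_3-t_4=0$ in $D_n$. By the Cauchy--Schwarz inequality, no other right-hand side gives more solutions. Thus $\mathcal E_n\leq\kappa_n|C_n|^3\mathcal E_{n-1}$, and so $\mathcal E_n\leq\kappa_1\cdots\kappa_nd_n^3$.

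For $|t|\leq h_n/2$ we have $u(t):=\mu(A_0\cap T^{-t}A_0)=|D_n\cap(D_n-t)|/d_n$. Over this range, $\sum u(t)\leq d_n$ and $\sum u(t)^2\leq\mathcal E_n/d_n^2$. As $B$ is covered by finitely many translates of $A_0$,
$$\sigma_{F_n}(B)=O(d_n/h_n),\qquad\rho_{F_n}(B)=O(\kappa_1\cdots\kappa_n\,d_n/h_n).$$
Both assertions follow.
\end{proof}

For example, the infinite Chacon transformation has $C_n=\{0,h_{n-1},2h_{n-1}+1\}$ and $h_n=6h_{n-1}+2$. Here $d_n=3^n$ and $\kappa_n\leq19/27$ for $n\geq3$, so it is very slow. All its Cartesian powers are conservative and ergodic \cite{afs}.

\begin{remark}
The product of a slow system with the trivial action on a non-atomic space is slow, and likewise for very slow systems. Indeed, one multiplies the members of $\cA$ and of the grids by sets of measure at most $1$. So Corollary \ref{cor:stable} applies whenever the minimal representation is a slow measure preserving action with trivial cocycle. An instance is $X_n=\int1_{A_0}\circ T^n\,dM_\alpha$ with $T$ as in Proposition \ref{prop:rankone}. This representation is minimal because, by \eqref{eq:half}, the visits to $A_0$ determine the position in every tower.

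Also, the sets $F$ may be taken inside a subgroup. Thus the $\Z^2$-action generated by $T\times\mathrm{Id}$ and $\mathrm{Id}\times T'$, with trivial cocycle, has a slow signed Maharam extension for every non-singular transformation $T'$. In particular, all the types $\mathrm{III}_\lambda$ occur in Corollary \ref{cor:stable}.
\end{remark}

\subsection{An example with Lebesgue spectrum}

Let $d\geq2$ and let $\Z^d$ act on $\mathbb S^{d-1}\times\R$, with the product of the uniform measure $\theta$ and Lebesgue measure, by $g(v,t)=(v,t+\langle g,v\rangle)$. The Fourier transform in $t$ shows that the spectral type is Lebesgue. We check that the system is very slow, taking $F_n=[0,n)^d\cap\Z^d$ and letting $\cA$ consist of the products of Borel sets with bounded intervals.

For $A=S'\times[t_0,t_1]$, cut $S'$ into pieces of diameter at most $\epsilon'/n$, and cut an interval of length $O(n)$ into pieces of length $\epsilon'$. For $g\in F_n$, the function $t+\langle g,v\rangle$ varies by $O(\epsilon')$ on each product of pieces. So for small $\epsilon'$ these products form a grid as in \eqref{eq:H}. It has polynomially many members and total measure $O(n)$. By the concavity of $\eta$, $H_{F_n}(A,\epsilon)=O(n\log n)$.

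For $B=\mathbb S^{d-1}\times[-b,b]$ we have $\mu(B\cap g^{-1}B)\leq2b\,\theta\{v:|\langle g,v\rangle|\leq2b\}$. The slab $\{g:|\langle g,v\rangle|\leq2b\}$ contains $O(n^{d-1})$ points of $F_n-F_n$, so $\sigma_{F_n}(B)=O(n^{-1})$. Two slabs at an angle $\vartheta$ share $O(n^{d-2}/\sin\vartheta)$ such points. The pairs of directions with $\sin\vartheta\leq n^{-1/2}$ have measure $O(n^{-1/2})$. Hence $\rho_{F_n}(B)=O(n^{-3/2})$, as required.

\subsection{An automorphism that does not come from the base}

We need a sparse set whose translates span a small space over $\FF_2$. Singer's difference sets \cite{singer} have this property; the smallness of their modular rank is classical (cf.\ \cite{mm}).

\begin{lemma}\label{lem:singer}
Let $q=2^e\geq16$. There are an integer $L$, a set $S\subset[0,L)\cap\Z$ and a set $E\subset S\times S$ such that:
\begin{enumerate}
\item $|S\cap(S+t)|\leq|S|/q$ for all $t\neq0$;
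\item $|E|\geq(1-2/q)|S|^2$;
\item the functions $s\mapsto1_E(s+t,s)$, $t\in\Z$, span a subspace $V\subset\FF_2^S$ of dimension at most $|S|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ generate $\FF_{q^8}^\times$, let $\mathrm{Tr}$ be the trace to $\FF_q$, and put $L=(q^8-1)/(q-1)\leq2q^7$. Let $\psi:\Z\to\FF_2$ be the indicator of $\{s:\mathrm{Tr}(\gamma^s)=0\}$, and let $S$ be its support in $[0,L)$. Via $s\mapsto\gamma^s$, the residues modulo $L$ are the points of a projective space of dimension $7$ over $\FF_q$. The $L$ cyclic translates of $S$ are distinct hyperplanes. Thus $|S|=(q^7-1)/(q-1)\geq q^6$, and two of them share $(q^6-1)/(q-1)$ points. This gives (1).

Cut $[0,L)$ into at most $3q^2$ intervals of length at most $q^5$, and let $I(s)$ be the interval containing $s$. Put
$$E=\left\{(s',s)\in S\times S:I(s)+s'-s\subset[0,L)\right\}.$$
It contains every pair with $q^5\leq s'<L-q^5$, which gives (2).

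On each of the intervals, the function $s\mapsto1_E(s+t,s)$ is either zero or the restriction of $\psi(\cdot+t)$ to $S$. Now
$$\psi(s)=1-\mathrm{Tr}(\gamma^s)^{q-1}=1-\prod_{j=0}^{e-1}\mathrm{Tr}(\gamma^s)^{2^j},$$
and each factor is a sum of eight exponential sequences $s\mapsto\beta^s$. So the translates of $\psi$ span a space of dimension at most $8^e+1=q^3+1$ over $\FF_{q^8}$, and hence over $\FF_2$. Therefore $\dim V\leq3q^2(q^3+1)\leq6q^5\leq|S|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $L_n,S_n,E_n,V_n$ be given by Lemma \ref{lem:singer} with $q_n=2^{n+3}$. Let $T$ be the rank-one transformation with $C_n=h_{n-1}S_n$ and $h_n=4L_nh_{n-1}$. Recording the columns identifies $A_0$ with $\prod_nS_n$, equipped with the uniform product measure.

After discarding an invariant null set, two points $s,s'\in A_0$ lie on one orbit exactly when they differ in finitely many digits, and then
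\begin{equation}\label{eq:digits}
s'=T^ts,\qquad t=\sum_n(s'_n-s_n)h_{n-1}.
\end{equation}
An integer has at most one finite expansion $\sum_ne_nh_{n-1}$ with $|e_n|<L_n$. So $\mu(A_0\cap T^{-t}A_0)$ vanishes unless $t$ has such an expansion, and by Lemma \ref{lem:singer}(1) it is at most $1/q_n$ whenever $e_n\neq0$. Hence it tends to $0$ as $|t|\to\infty$. The translates of $A_0$ cover $\Omega$, so $T$ is of {\it zero type}: $\mu(A\cap T^{-t}A)\to0$ for all $A$ of finite measure.

\smallskip
{\it The code.} For $y\in\Omega$, an {\it $n$-block} of $y$ is the set of times $t$ with $T^ty\in A_0$ during one passage of the orbit through tower $n$. The first $n$ digits of $T^ty$ identify each $n$-block with $S_1\times\dots\times S_n$. Let $K(y)$ be the compact group of words $\xi\in\FF_2^\Z$ that are supported on $\{t:T^ty\in A_0\}$ and whose restriction to every $n$-block, for every $n$, lies in $V_1\otimes\dots\otimes V_n$.

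The set $E=\prod_nE_n\subset A_0\times A_0$ has positive measure by Lemma \ref{lem:singer}(2). Define the record of meetings
$$w(x,y)=\left(1_E(T^tx,T^ty)\right)_{t\in\Z}.$$
We claim that $w(x,y)\in K(y)$. Consider an $n$-block of $y$ on which this word is not zero. At some time in the block both points are in $A_0$, with digits $(x_j)$ and $(y_j)$. Consider now the time of the block that is labelled by $(s_1,\dots,s_n)$. By \eqref{eq:digits} and the uniqueness of expansions, the orbit of $x$ is then in $A_0$ if and only if $s_j+x_j-y_j\in S_j$ for all $j\leq n$. In that case these are its first $n$ digits, and its other digits are unchanged. So on the block the word equals
$$\prod_{j\leq n}1_{E_j}(s_j+x_j-y_j,\,s_j)\cdot\prod_{j>n}1_{E_j}(x_j,y_j),$$
which belongs to $V_1\otimes\dots\otimes V_n$.

\smallskip
{\it The suspension.} Let $m_y$ be the Haar probability measure of $K(y)$. It depends measurably on $y$, since $K(y)$ is defined by countably many parity checks that do. The shift maps $K(y)$ onto $K(Ty)$. Therefore $\widehat T=T\times\mathrm{shift}$ preserves the measure $\nu=\int\delta_y\otimes m_y\,d\mu(y)$ on $\Omega\times\FF_2^\Z$. As an extension of $T$ it is of zero type, so its Poisson suspension $N$ is mixing \cite[\S3]{roy2009}.

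Let $r_n=\dim V_1\cdots\dim V_n\leq2^{-n}d_n$. For $v\in V_1\otimes\dots\otimes V_n$, let $P_{n,v}$ be the set of $(y,\xi)$ such that $y$ is in the base of tower $n$ and $\xi$ equals $v$ on the $n$-block of that passage. These $2^{r_n}$ sets have total measure $1/d_n$. Let $\mathcal F_n$ be the factor generated by the counts $N(P_{n,v})$. By the concavity of $\eta$, its entropy is at most
$$\sum_v\big(\eta(\nu(P_{n,v}))+\nu(P_{n,v})\big)\leq\frac{1+\log(1+2^{r_n}d_n)}{d_n}\xrightarrow[n\to\infty]{}0.$$
Each $P_{n,v}$ is a finite disjoint union of translates of sets $P_{n+1,v'}$, so the factors $\mathcal F_n$ increase. The sets $\widehat T^tP_{n,v}$, $0\leq t<h_n$, form successively finer partitions of the lifted towers, and they separate points. So the factors $\mathcal F_n$ generate the suspension, and its entropy is zero.

\smallskip
{\it The involution.} Define
$$\Theta\Big(\sum_i\delta_{(y_i,\xi_i)}\Big)=\sum_i\delta_{(y_i,\xi'_i)},\qquad\xi'_i=\xi_i+\sum_{j\neq i}w(y_j,y_i).$$
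Each coordinate of the last sum has finitely many non-zero terms, since only finitely many $y_j$ lie in $T^{-t}A_0$. As $K(y_i)$ is closed, the sum belongs to $K(y_i)$. Given the points $y_i$, the words $\xi_i$ are independent and Haar distributed, and $\Theta$ translates each of them by a fixed element. Thus $\Theta$ preserves the distribution of $N$. It is an involution, and it commutes with the suspension.

Suppose that $\Theta=\varphi_*$ for an automorphism $\varphi$ of the base. By the Mecke formula,
$$\Theta(N+\delta_z)=\Theta(N)+\delta_{\varphi(z)}\geq\Theta(N)$$
for almost every $(z,N)$. On the other hand, for a set of pairs $(z,N)$ of positive measure, $z$ lies over a point $x$ and $N$ has a point over some $y$ with $(x,y)\in E$. Since $\mu$ has no atoms, each of $\Theta(N)$ and $\Theta(N+\delta_z)$ then has exactly one point over $y$. The words of these two points differ by $w(x,y)\neq0$, which is a contradiction.
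\end{proof}

\appendix

\section*{Appendix: A lemma on Poisson concentration}

\begin{proof}[Proof of Lemma \ref{lem:concentration}]
Write $\zeta=\zeta_1+\dots+\zeta_m$ with independent Poisson processes of intensity $\nu/m$, and consider the Doob martingale of $Z$ as the $\zeta_j$ are revealed. Given $\zeta_1,\dots,\zeta_{j-1}$, its $j$-th increment is $U-\E U$, where $U=\phi(\zeta_j)-\phi(0)$ and $\phi$ is obtained from $Z$ by integrating out $\zeta_{j+1},\dots,\zeta_m$. The function $\phi$ satisfies the same bounds on differences as $Z$. Hence $|U|\leq\zeta_j(d)$, and in case (1) also $U\geq0$. Since $s\leq e^{s-1}$,
$$\log\E e^{\pm\lambda(U-\E U)}\leq\E\left(e^{\pm\lambda U}-1\mp\lambda U\right).$$
In case (1), with the lower sign, the right-hand side is at most
$$\tfrac12\lambda^2\,\E\zeta_j(d)^2=\frac{\lambda^2}{2m}\int d^2\,d\nu+O(m^{-2}).$$
In case (2), with the upper sign, it is at most
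$$\E\left(e^{\lambda\zeta_j(d)}-1-\lambda\zeta_j(d)\right)=\frac1m\int\left(e^{\lambda d}-1-\lambda d\right)d\nu+O(m^{-2}),$$
and $e^s-1-s\leq s^2$ for $0\leq s\leq1$. These bounds are deterministic. Summing over $j$ and letting $m\to\infty$ completes the proof.
\end{proof}

\end{document}
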